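\documentclass[11pt,oneside,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\title{Approximating the semidefinite cone with small blocks:\\ covering estimates and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how many semidefinite constraints of order $k$ are needed to approximate the cone of positive semidefinite matrices of order $n$ with accuracy $\varepsilon$, when auxiliary variables are allowed. Theorems of Fawzi and Averkov show that no exact description exists for $k<n$. The approximate problem was raised by Song and Parrilo, who obtained lower bounds at constant accuracy for growing $n$. We consider fixed orders $4\le k<n$ and show that the optimal number of blocks is $\varepsilon^{-(n-k)/2}$, up to a power of $\log(1/\varepsilon)$. This rate is attained by requiring positivity on a net of $k$-dimensional subspaces, so that auxiliary variables save at most a logarithmic factor. More generally, for blocks of orders $k_j\ge4$, the condition $\sum_j\varepsilon^{(n-k_j)/2}\gtrsim1$ is sufficient, and it is necessary up to the same factor. After deriving an estimate for near incidences between points and hyperplanes, we obtain the lower bound from a covering estimate for the level sets of a low-rank kernel, which requires no assumption on the conditioning of its factors.
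\end{abstract}

\section{Introduction}

A semidefinite program optimizes a linear function over an affine section of the cone $\Sym^n_+$ of real positive semidefinite matrices of order $n$. The cost of handling such a constraint grows quickly with $n$, and a common remedy is to replace it by several constraints of smaller order (see, e.g., \cite{AM,BDMS}). After normalization of the trace, this amounts to replacing the set
$$
D=\{X\in\Sym^n_+:\tr X=1\}
$$
by an outer approximation $S$ of the form
$$
S=\pi\big(\Lc\cap(\Sym^{k}_+)^r\big),
$$
where $\Lc$ is an affine subspace and $\pi$ is an affine map, which accounts for auxiliary variables. The approximation has accuracy $\varepsilon$ if its elements have trace one and no eigenvalue below $-\varepsilon$. For given $n$ and $k$, the problem is to find the smallest number $r=N_{n,k}(\varepsilon)$ of blocks for which this accuracy can be reached. This is the question of Song and Parrilo \cite{SP}.

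Auxiliary variables can change the answer dramatically. Ben-Tal and Nemirovski \cite{BN} proved that a disc, which is the case $n=2$, can be approximated with $O(\log(1/\varepsilon))$ linear inequalities, whereas of the order of $\varepsilon^{-1/2}$ inequalities are needed in the original variables. It is natural to ask whether a similar construction exists for larger $n$, possibly with blocks of order $n-1$.

Two kinds of obstructions are known. The first concerns exact descriptions. Fawzi \cite{F19} showed that $\Sym^3_+$ cannot be described with blocks of order $2$, and Averkov \cite{Av} showed that $\Sym^n_+$ cannot be described with blocks of order less than $n$; see also \cite{Sa}. These theorems give no rate in $\varepsilon$. The second concerns growing dimension. Following the work \cite{BFPS} on linear relaxations, Fawzi \cite{F21} proved a lower bound $\exp(c\sqrt n)$ for polyhedral approximations of $D$ within a constant factor. Song and Parrilo \cite{SP} extended it to $\exp(c\min\{\sqrt n,n/k\})$ for blocks of order $k$. For related bounds on combinatorial polytopes, the reader may consult \cite{FP,BI}. None of these bounds grows when $n$ is fixed and $\varepsilon\to0$. To our knowledge, the published results do not exclude that $N_{n,k}(\varepsilon)$ is polylogarithmic in $1/\varepsilon$ for $4\le k<n$.

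Our main contribution is the exact exponent for all these pairs $(n,k)$. We prove that
\begin{equation}\label{intro}
c\,\frac{\varepsilon^{-(n-k)/2}}{\log(1/\varepsilon)^{4n+4}}\;\le\;N_{n,k}(\varepsilon)\;\le\;C\,\varepsilon^{-(n-k)/2},\qquad 4\le k<n,
\end{equation}
for small $\varepsilon$, with constants that depend only on $n$. The upper bound is elementary and uses no auxiliary variable. The lower bound holds for all lifts, with no restriction on their coefficients. It extends to blocks of different orders $k_j\ge4$, each block being worth $\varepsilon^{(n-k_j)/2}$ of the whole cone. Blocks of order at most $3$ are covered by the lower bound for $k=4$, but we do not determine their exponent.

The proof starts from the factorization theorem for lifts \cite{Ya,GPT}, which produces a sum of squares of low-rank kernels comparable to $\langle\xi,\zeta\rangle^2+\varepsilon$. As in the corruption method \cite{Ra,BFPS}, we then compare the mass of each term on two sets of pairs, here two neighbourhoods of $\{\langle\xi,\zeta\rangle=0\}$. Comparing incidence counts at two scales by orthogonality goes back to Roth \cite{Ro} and is now known as the high-low method \cite{GSW}. Our boxes are of the kind used in \cite{CPZ}. Two further arguments are needed to reach the exact exponent. The first is an intermediate value argument on the shape of the boxes. The second is a covering estimate obtained by random sampling, in the spirit of \cite{CS}.

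Note that one could try instead to replace each block by a polyhedral approximation, and to invoke a lower bound for linear programs. The accuracy required in this replacement depends on the conditioning of the block, over which we have no control. The sampling argument avoids this difficulty.

The paper is organized as follows. In Section~\ref{sec:lifts}, we define the approximations, give the upper bound, and reduce the lower bound to a problem on kernels. Section~\ref{sec:incidence} contains the incidence estimate, and Section~\ref{sec:covering} the covering estimates. In Section~\ref{sec:rates}, we combine them, deduce \eqref{intro} and discuss its consequences. The longer proofs are collected in the appendices.

\section{Semidefinite lifts with small blocks}\label{sec:lifts}

Throughout, $n\ge5$ is fixed and $m=n-2$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set.

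\subsection{Approximations and their complexity}

Let $\Sym^n$ be the space of real symmetric matrices of order $n$, and let
$$
D_\varepsilon=\{X\in\Sym^n:\tr X=1,\ X+\varepsilon I\in\Sym^n_+\}.
$$
This is the image of $D$ under the dilation with centre $I/n$ and ratio $1+n\varepsilon$.

\begin{definition}[Approximate lifts]
A set $S$ is an \emph{$\varepsilon$-approximation} of $D$ if $D\subset S\subset D_\varepsilon$. It has a \emph{lift of type} $(k_1,\dots,k_r)$ if
$$
S=\pi(\Lc\cap\Kc),\qquad \Kc=\Sym^{k_1}_+\times\dots\times\Sym^{k_r}_+,
$$
for some affine subspace $\Lc$ and some affine map $\pi$. We denote by $N_{n,k}(\varepsilon)$ the smallest $r$ such that some $\varepsilon$-approximation of $D$ has a lift with $r$ blocks of order $k$.
\end{definition}

A block can always be replaced by a larger one, and unused blocks can be set to zero. A lift of a cone gives a lift of the same type of its slice $\{\tr X=1\}$, so our lower bounds also apply to conic approximations of $\Sym^n_+$.

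\subsection{Restriction to a net of subspaces}

Relaxations that impose positivity on finitely many subspaces are classical \cite{BDMS,SP}. For fixed $n$, they give the following bound.

\begin{proposition}\label{prop:upper}
For $1\le k<n$ and $0<\varepsilon\le1/(n+1)$, it holds that $N_{n,k}(\varepsilon)\le C\varepsilon^{-(n-k)/2}$.
\end{proposition}

\begin{proof}
Let $h=\sqrt{\varepsilon/2}$, and let $\Theta$ be an $h$-net of the unit sphere of $\R^{n-k+1}$ with at most $Ch^{-(n-k)}$ points. Every unit vector of $\R^n=\R^{k-1}\oplus\R^{n-k+1}$ is within distance $h$ of one of the subspaces $\R^{k-1}\oplus\R\theta$, $\theta\in\Theta$. Let $S\supset D$ be the set of matrices of trace one whose quadratic form is nonnegative on each of these subspaces.

Suppose that $X\in S$ has smallest eigenvalue $-\lambda<0$, with unit eigenvector $\xi$. Its largest eigenvalue is at most $1+(n-1)\lambda$. Let $\xi+e$ be the orthogonal projection of $\xi$ on a subspace of the family, with $|e|\le h$. Since $\langle\xi,e\rangle=-|e|^2$,
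$$
0\le(\xi+e)^TX(\xi+e)\le-\lambda(1-2h^2)+(1+(n-1)\lambda)h^2 .
$$
This gives $\lambda\le2h^2=\varepsilon$, so that $S\subset D_\varepsilon$. In particular $S$ contains no line. The map that sends a matrix of trace one to the list of its restrictions is therefore injective, and its inverse defines the required lift.
\end{proof}

\subsection{From lifts to low-rank kernels}

Let $0<\varepsilon\le1/4$, and let $\delta=2^{-L}$, with $L$ an integer, be such that $\sqrt\varepsilon\le\delta<2\sqrt\varepsilon$. We let $Q=[0,1)^m$, and we introduce the sets of points and of hyperplanes
$$
\Omega_1=Q\times[0,1),\qquad \Omega_2=Q\times[-m-1,2).
$$
For $p=(x,y)\in\Omega_1$ and $q=(a,b)\in\Omega_2$, we define
$$
t(p,q)=y-\langle a,x\rangle-b,
$$
which is the inner product of the vectors $(x,y,1)$ and $(-a,1,-b)$ of $\R^n$. The set of near incidences at scale $K\delta$ is
$$
\Nc_K=\{(p,q)\in\Omega_1\times\Omega_2:|t(p,q)|\le K\delta\}.
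$$
Integrating first in $b$, we see that for every bounded measurable function $\phi$,
\begin{equation}\label{fubini}
\int_{\Nc_K}\phi(t(p,q))\,dp\,dq=\int_{-K\delta}^{K\delta}\phi(s)\,ds\qquad\text{if }K\delta\le1 .
\end{equation}

\begin{definition}[Kernels]
A \emph{kernel of order $k$} is a function $M(p,q)=\langle u(p),v(q)\rangle$, where $u:\Omega_1\to\R^k$ and $v:\Omega_2\to\R^k$ are constant on the half-open dyadic cubes of side $\delta$.
\end{definition}

\begin{lemma}\label{lem:factorization}
Assume that an $\varepsilon$-approximation of $D$ has a lift of type $(k_1,\dots,k_r)$. Then there is a family of kernels $(M_i)$, made of $k_j^2$ kernels of order $k_j$ for each $j$, such that
\begin{equation}\label{twosided}
\tfrac12t^2-C_0\delta^2\le\sum_iM_i^2\le C_0(t^2+\delta^2)\qquad\text{on }\Omega_1\times\Omega_2,
\end{equation}
where $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}
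We follow the proof of the factorization theorem \cite{GPT}. The smallest face of $\Kc$ that contains $\Lc\cap\Kc$ is isomorphic to a product of semidefinite cones of orders at most $k_j$, and $\Lc$ meets its relative interior. Working in this face, and padding with zeros at the end, we may assume that $\Lc$ meets the interior of $\Kc$.

For $\zeta\in\R^n$, the affine function $Y\mapsto\zeta^T\pi(Y)\zeta+\varepsilon|\zeta|^2$ is nonnegative on $\Lc\cap\Kc$. By strong conic duality, there exist $G(\zeta)\in\Kc$ and $\mu(\zeta)\ge0$ such that it equals $\langle Y,G(\zeta)\rangle+\mu(\zeta)$ on $\Lc$. For a unit vector $\xi$, we choose $F(\xi)\in\Lc\cap\Kc$ with $\pi(F(\xi))=\xi\xi^T$. Taking $\xi\perp\zeta$ shows that $\mu(\zeta)\le\varepsilon|\zeta|^2$. After extending $F$ by $F(\xi)=|\xi|^2F(\xi/|\xi|)$, we obtain
$$
\langle\xi,\zeta\rangle^2\le\sum_{j=1}^r\langle F_j(\xi),G_j(\zeta)\rangle\le\langle\xi,\zeta\rangle^2+\varepsilon|\xi|^2|\zeta|^2 .
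$$
Writing $F_j$ and $G_j$ as sums of $k_j$ matrices of the form $zz^T$ turns the $j$-th term into a sum of $k_j^2$ squared inner products in $\R^{k_j}$. We finally take $\xi=(x,y,1)$ and $\zeta=(-a,1,-b)$, where $(x,y)$ and $(a,b)$ are the lower corners of the cubes that contain $p$ and $q$. This changes $t$ by at most $C\delta$, and \eqref{twosided} follows.
\end{proof}

\section{Near incidences between points and hyperplanes}\label{sec:incidence}

In this section, we compare the near incidences of a rectangle $P\times\Lambda$ at two scales. The next result says that the number of near incidences cannot decay much faster than the scale, except for an error that is small compared with $(|P||\Lambda|)^{1/2}$.

\begin{proposition}[Incidence estimate]\label{prop:incidence}
For all measurable sets $P\subset\Omega_1$ and $\Lambda\subset\Omega_2$, and every integer $K\ge m$,
$$
|(P\times\Lambda)\cap\Nc_K|\le CLK\,|(P\times\Lambda)\cap\Nc_{m+1}|+CLK^{2m+2}\delta^{1+m/2}(|P||\Lambda|)^{1/2}.
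$$
\end{proposition}
\begin{proof} See Appendix~\ref{app:incidence}. \end{proof}

\begin{remark}
The exponent $1+m/2$ is optimal. Indeed, let $P$ be a cube of side $\delta$, let $K$ be a large constant, and let $\Lambda$ be the set of $q$ such that $(m+1)\delta<|t(p,q)|\le K\delta$ for all $p\in P$. Then $|\Lambda|$ is of order $\delta$. The left-hand side and $\delta^{1+m/2}(|P||\Lambda|)^{1/2}$ are both of order $\delta^{m+2}$, while $(P\times\Lambda)\cap\Nc_{m+1}$ is empty.
\end{remark}

\begin{remark}
The gain $\delta^{m/2}$ is the usual smoothing of the Radon transform. Smoothness alone does not imply the proposition, since a smooth nonnegative density of the variable $t$ may vanish to second order at $0$. This is precisely the behaviour of the sum in \eqref{twosided}. The proof uses the positivity of each of the two factors of the rectangle.
\end{remark}

\section{Covering estimates for low-rank kernels}\label{sec:covering}

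In order to apply Proposition~\ref{prop:incidence} to a kernel, we cover its level sets by rectangles on which it is almost constant.

\subsection{Admissible families of rectangles}

Let $M=\langle u,v\rangle$ be a kernel of order $k$, with $3\le k\le n$. We consider measurable sets $P\subset\Omega_1$ and $\Lambda\subset\Omega_2$ of positive measure, and positive numbers $U,V,\tau$ such that $|u|\le2U$ on $P$ and $|v|\le2V$ on $\Lambda$. We are given a nonempty measurable set
$$
E\subset\{(p,q)\in P\times\Lambda:\tau\le|M(p,q)|<2\tau\},
$$
and we let
$$
E^*=\{(p,q)\in P\times\Lambda:\tau/2\le|M(p,q)|\le3\tau\},\qquad \rho=UV/\tau .
$$
Since $E$ is nonempty, $\rho\ge1/4$. The sections of $E$ are denoted by $E_p=\{q:(p,q)\in E\}$.

\begin{definition}
An \emph{admissible family} is a finite family of pairwise disjoint measurable rectangles $P_i\times\Lambda_i\subset E^*$. Its \emph{cost} is
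$$
(|P||\Lambda|)^{-1/2}\sum_i(|P_i||\Lambda_i|)^{1/2}.
$$
\end{definition}

\subsection{Covering by a net and covering by sampling}

A net of the parameter space gives a cost that depends on the ratio $\rho$. This ratio may be large, since the values of $M$ on $E$ may result from cancellations.

\begin{proposition}[Covering by a net]\label{prop:net}
There is an admissible family that covers $E$ and has cost at most $C\log^2(2+\rho)\,\rho^{(k-2)/2}$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:net}. \end{proof}

When the sections of $E$ are large, the net can be replaced by a sample of values of $v$. The dependence on $\rho$ is then only logarithmic.

\begin{proposition}[Covering by sampling]\label{prop:sampling}
Let $0<\theta\le1$, and assume that $|E_p|\ge\theta|\Lambda|$ whenever $E_p$ is nonempty. Then there is an admissible family that covers a subset of $E$ of measure at least $|E|/(2k)$ and has cost at most $C\log^2(2+\rho)\,\theta^{-(k-2)/2}$.
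\end{proposition}
\begin{proof} See Appendix~\ref{app:sampling}. \end{proof}

\section{Lower bounds and optimal rates}\label{sec:rates}

\subsection{Contribution of a single kernel}

\begin{proposition}\label{prop:kernel}
Let $M$ be a kernel of order $k$, with $4\le k\le n$, such that $M^2\le C_0(t^2+\delta^2)$. Let $\sigma$ be its norm in $L^2(\Omega_1\times\Omega_2)$. For every integer $K$ with $m\le K\le1/\delta$,
$$
\int_{\Nc_K}M^2\le C\Big(LK\int_{\Nc_{m+1}}M^2+(K+L^3)\,\delta^3\sigma^2+L^6K^{2m+3}\,\delta^{3+(n-k)/2}\,\sigma\Big).
$$
\end{proposition}
\begin{proof} See Appendix~\ref{app:kernel}. \end{proof}

\subsection{Lifts with blocks of arbitrary orders}

\begin{theorem}\label{th:main}
For each $n\ge5$, there exist $c>0$ and $\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and an $\varepsilon$-approximation of $D$ has a lift of type $(k_1,\dots,k_r)$, then
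$$
\sum_{j=1}^r\varepsilon^{(n-\max\{k_j,4\})/2}\ge\frac{c}{\log(1/\varepsilon)^{4n+4}} .
$$
\end{theorem}

\begin{proof}
We may enlarge the blocks so that $k_j\ge4$ for all $j$. We may also assume that $k_j<n$ for all $j$, since the sum is at least $1$ otherwise. Let $(M_i)$ be the kernels of Lemma~\ref{lem:factorization}, with orders $\kappa_i$ and norms $\sigma_i$, and let
$$
\Sigma=\sum_i\delta^{n-\kappa_i}\le n^22^n\sum_{j=1}^r\varepsilon^{(n-k_j)/2}.
$$
Let $K$ be an integer with $m+1\le K\le1/\delta$. From \eqref{twosided} and \eqref{fubini}, we have
$$
\sum_i\sigma_i^2\le C,\qquad \sum_i\int_{\Nc_{m+1}}M_i^2\le C\delta^3,\qquad \sum_i\int_{\Nc_K}M_i^2\ge\Big(\frac{K^3}3-2C_0K\Big)\delta^3 .
$$
Each $M_i$ satisfies the assumption of Proposition~\ref{prop:kernel}. We sum the resulting inequalities, apply the Cauchy--Schwarz inequality to the last term, and divide by $\delta^3$. This yields
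$$
K^3\le C\big(LK+L^3+L^6K^{2m+3}\,\Sigma^{1/2}\big),
$$
with $C$ independent of $K$. We now take $K=C_1L$, where $C_1\ge m+1$ is an integer, depending only on $n$, large enough that $C(LK+L^3)\le K^3/2$. The condition $K\le1/\delta$ holds if $\varepsilon_0$ is small. We obtain $\Sigma^{1/2}\ge cL^{-(2m+6)}$, that is $\Sigma\ge cL^{-(4n+4)}$. Since $L\le\log(1/\varepsilon)$, the theorem follows.
\end{proof}

The condition is also sufficient, up to the logarithmic factor.

\begin{proposition}
There is a constant $C$ such that, if $0<\varepsilon\le1/(n+1)$ and $\sum_j\varepsilon^{(n-k_j)/2}\ge C$, then some $\varepsilon$-approximation of $D$ has a lift of type $(k_1,\dots,k_r)$.
\end{proposition}
\begin{proof}
If some $k_j$ is at least $n$, then $D$ itself has such a lift. Otherwise, for some $k<n$, at least $(C/n)\varepsilon^{-(n-k)/2}$ blocks have order $k$, and Proposition~\ref{prop:upper} applies when $C$ is large enough.
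\end{proof}

\subsection{Rates for blocks of a given order}

\begin{theorem}[Optimal number of blocks]\label{th:rate}
Let $4\le k<n$. For all sufficiently small $\varepsilon$,
$$
c\,\varepsilon^{-(n-k)/2}\log(1/\varepsilon)^{-(4n+4)}\le N_{n,k}(\varepsilon)\le C\,\varepsilon^{-(n-k)/2}.
$$
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{th:main} with $k_j=k$, and the upper bound is Proposition~\ref{prop:upper}.
\end{proof}

The result can also be read as a rate of convergence. Let $\varepsilon_{n,k}(r)=\inf\{\varepsilon:N_{n,k}(\varepsilon)\le r\}$ be the best accuracy that can be obtained with $r$ blocks of order $k$.

\begin{corollary}[Optimal accuracy]
Let $4\le k<n$. For all sufficiently large $r$,
$$
c\,r^{-2/(n-k)}(\log r)^{-(8n+8)/(n-k)}\le\varepsilon_{n,k}(r)\le C\,r^{-2/(n-k)} .
$$
\end{corollary}
\begin{proof}
The function $N_{n,k}$ is nonincreasing. We evaluate the bounds of Theorem~\ref{th:rate} at the two extreme terms of the display, where $\log(1/\varepsilon)$ is of order $\log r$. For suitable constants, $N_{n,k}$ is larger than $r$ at the first one and at most $r$ at the second one.
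\end{proof}

In particular, each unit by which the block order is lowered, from $n$ down to $4$, multiplies the number of blocks by $\varepsilon^{-1/2}$, up to logarithmic factors. Even with blocks of order $n-1$, a polylogarithmic construction like that of \cite{BN} does not exist.

\subsection{Beyond the present setting}

We have not tried to optimize the power of the logarithm, and we do not know whether a logarithm is needed. Our constants depend on $n$, so the results complement those of \cite{F21,SP} and do not improve them at constant accuracy.

The assumption $k\ge4$ enters at one place in the proof of Proposition~\ref{prop:kernel}, namely the bound $\rho^{(k-4)/2}\le\delta^{-(k-4)/2}$ for $\rho\le1/\delta$. For $k\le3$, Theorem~\ref{th:main} and Proposition~\ref{prop:upper} place the exponent of $1/\varepsilon$ between $(n-4)/2$ and $(n-k)/2$. We make no claim of optimality in this case.

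\appendix

\section{Proofs of Section~\ref{sec:incidence}}\label{app:incidence}

\subsection{Flat sequences}

We write $\Delta\phi(\nu)=\phi(\nu+1)-\phi(\nu)$. Let $W$ be a set of $\ell\ge3m$ consecutive integers, let $\phi$ be a nonnegative sequence, and let $\phi(W)=\sum_{\nu\in W}\phi(\nu)$. We set $\eta_0=(8m(6m)^{m-1})^{-1}$, and we say that $\phi$ is \emph{flat} on $W$ if
$$
|\Delta^m\phi(\nu)|\le\eta_0\,\ell^{-m-1}\phi(W)\qquad\text{whenever }\nu,\nu+m\in W .
$$

\begin{lemma}\label{lem:flat}
If $\phi$ and $\psi$ are nonnegative and flat on $W$, then
$$
\phi(W)\psi(W)\le3\eta_0^{-2}\ell\sum_{\nu\in W}\phi(\nu)\psi(\nu).
$$
\end{lemma}

\begin{proof}
Let $\mu=\phi(W)/\ell$. It suffices to show that $\phi\ge\eta_0\mu$ at no fewer than $2\ell/3$ points of $W$, since the same then holds for $\psi$, and the two sets have at least $\ell/3$ points in common. We may assume that $\mu>0$.

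Let $\chi$ be the polynomial of degree less than $m$ that agrees with $\phi$ at the first $m$ points of $W$. Summing $\Delta^m(\phi-\chi)=\Delta^m\phi$ successively $m$ times gives $|\phi-\chi|\le\eta_0\mu$ on $W$. Hence $\chi_{\max}:=\max_W|\chi|\ge\mu/2$.

Suppose that $|\chi|\le4\eta_0\chi_{\max}$ at more than $\ell/3$ points of $W$. Among them, we can select $m$ points at mutual distances at least $\lfloor\ell/(3m)\rfloor\ge\ell/(6m)$. Lagrange interpolation at these points gives
$$
\chi_{\max}\le m(6m)^{m-1}\cdot4\eta_0\chi_{\max}=\chi_{\max}/2,
$$
which is absurd. So $|\chi|>2\eta_0\mu$, and therefore $\phi\ge\eta_0\mu$, at no fewer than $2\ell/3$ points.
\end{proof}

\subsection{Tiles and orthogonality}

For $0\le i\le L$, let $\Tc_i$ be the partition of $Q\times Q$ into \emph{tiles} $T=X\times A$, where $X$ and $A$ are dyadic cubes of sides $2^{-i}$ and $2^{i-L}$ respectively. Let $x_T$ and $a_T$ be their lower corners. For $p=(x,y)$ and $q=(a,b)$, we define
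$$
\alpha_T(p)=y-\langle a_T,x\rangle,\qquad \beta_T(q)=b+\langle a-a_T,x_T\rangle .
$$
If $(x,a)\in T$, then
\begin{equation}\label{linear}
|t(p,q)-\alpha_T(p)+\beta_T(q)|=|\langle a-a_T,x-x_T\rangle|\le m\delta .
\end{equation}
For $\nu\in\Z$, we let
\begin{align*}
f_T(\nu)&=|\{p\in P:x\in X,\ \lfloor\alpha_T(p)/\delta\rfloor=\nu\}|,\\
g_T(\nu)&=|\{q\in\Lambda:a\in A,\ \lfloor\beta_T(q)/\delta\rfloor=\nu\}| .
\end{align*}

\begin{lemma}\label{lem:bessel}
For $0\le i\le L$,
$$
\sum_{T\in\Tc_i}\|\Delta^mf_T\|_{\ell^2}^2\le C\delta\,2^{-im}|P|,\qquad
\sum_{T\in\Tc_i}\|\Delta^mg_T\|_{\ell^2}^2\le C\delta\,2^{(i-L)m}|\Lambda| .
$$
The first bound also holds without $\Delta^m$ for $i=L$, and the second one for $i=0$.
\end{lemma}

\begin{proof}
If $X$ is a cube of side $s$, $h\in L^2(X)$ and $\lambda\ne0$, then
\begin{equation}\label{parseval}
\sum_{j\in\Z^m}\Big|\int_Xh(x)e^{2\pi\mathrm i\lambda\langle j,x\rangle}dx\Big|^2\le\Big(\frac{\lceil|\lambda|s\rceil}{|\lambda|}\Big)^m\int_X|h|^2 .
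\end{equation}
This follows by cutting $X$ into $\lceil|\lambda|s\rceil^m$ cubes of side at most $1/|\lambda|$, and using Parseval's identity on each of them and the Cauchy--Schwarz inequality.

Let $F_T(z)=\int_X\mathbf 1_P(x,z+\langle a_T,x\rangle)\,dx$, so that $f_T(\nu)$ is the integral of $F_T$ over $[\nu\delta,(\nu+1)\delta)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\|\Delta^mf_T\|^2_{\ell^2}\le\delta\int_\R|e^{2\pi\mathrm i\omega\delta}-1|^{2m}\,|\widehat F_T(\omega)|^2d\omega,\qquad
\widehat F_T(\omega)=\int_Xh_\omega(x)e^{2\pi\mathrm i\omega\langle a_T,x\rangle}dx,
$$
where $h_\omega(x)=\int\mathbf 1_P(x,y)e^{-2\pi\mathrm i\omega y}dy$. For fixed $X$, the corners $a_T$ are distinct points of $2^{i-L}\Z^m$. We apply \eqref{parseval} with $s=2^{-i}$ and $\lambda=2^{i-L}\omega$, and we sum over $X$:
$$
\sum_{T\in\Tc_i}|\widehat F_T(\omega)|^2\le2^{-im}\Big(\frac{\lceil|\omega|\delta\rceil}{|\omega|\delta}\Big)^m\int_Q|h_\omega|^2 .
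$$
The function $z\mapsto|e^{2\pi\mathrm iz}-1|^{2m}(\lceil|z|\rceil/|z|)^m$ is bounded on $\R\setminus\{0\}$, and $\int_\R\int_Q|h_\omega|^2=|P|$. This proves the first bound.

For the second one, we use $G_T(z)=\int_A\mathbf 1_\Lambda(a,z-\langle a-a_T,x_T\rangle)\,da$. Up to a factor of modulus one, its Fourier transform is $\int_A\tilde h_\omega(a)e^{-2\pi\mathrm i\omega\langle a,x_T\rangle}da$, where $\tilde h_\omega$ is defined from $\Lambda$ as $h_\omega$ is from $P$. The same computation applies with $s=2^{i-L}$ and $\lambda=-2^{-i}\omega$.

Finally, for $i=L$, we have $A=Q$ and $|X|=\delta^m$. The numbers $f_T(\nu)$ are then at most $\delta^{m+1}$ and their sum is $|P|$, so the sum of their squares is at most $\delta^{m+1}|P|$. The case of $g_T$ for $i=0$ is identical.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:incidence}}

Let $H=K+m+2$ and $\ell=2H$, so that $3m\le\ell\le8K$. For $w\in\Z$, let $W_w=\{wH,\dots,wH+\ell-1\}$. Each integer belongs to exactly two of these windows. A \emph{box} of level $i$ is a pair $B=(T,w)$ with $T=X\times A\in\Tc_i$. We associate with it the sets
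\begin{align*}
P_B&=\{p\in P:x\in X,\ \lfloor\alpha_T(p)/\delta\rfloor\in W_w\},\\
\Lambda_B&=\{q\in\Lambda:a\in A,\ \lfloor\beta_T(q)/\delta\rfloor\in W_w\},
\end{align*}
whose measures are $f_T(W_w)$ and $g_T(W_w)$.

We call $B$ \emph{$P$-rough} if $i=L$ or if $f_T$ is not flat on $W_w$. We call it \emph{$\Lambda$-rough} if $i=0$ or if $g_T$ is not flat on $W_w$. If $f_T$ is not flat on $W_w$, then
$$
|P_B|^2\le C\ell^{2m+2}\sum_{\nu\in W_w}|\Delta^mf_T(\nu)|^2 .
$$
In all cases, $|P_B|^2\le\ell\sum_{\nu\in W_w}f_T(\nu)^2$, which we use for $i=L$. The same holds for $\Lambda_B$. Lemma~\ref{lem:bessel} then gives, for sums over the boxes of level $i$,
\begin{equation}\label{rough}
\sum_{P\text{-rough}}|P_B|^2\le CK^{2m+2}\delta\,2^{-im}|P|,\qquad
\sum_{\Lambda\text{-rough}}|\Lambda_B|^2\le CK^{2m+2}\delta\,2^{(i-L)m}|\Lambda| .
\end{equation}

Now let $(p,q)\in(P\times\Lambda)\cap\Nc_K$. For each $i$, let $T\in\Tc_i$ be the tile that contains $(x,a)$. By \eqref{linear}, the integers $\lfloor\alpha_T(p)/\delta\rfloor$ and $\lfloor\beta_T(q)/\delta\rfloor$ differ by less than $H$, so they lie in a common window $W_w$. Taking the smallest such $w$, we obtain a box $B_i=(T,w)$ of level $i$ with $(p,q)\in P_{B_i}\times\Lambda_{B_i}$. We distinguish two kinds of pairs.

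\medskip
\noindent$\bullet$ We first consider the pairs for which some $B_i$ is neither $P$-rough nor $\Lambda$-rough. By Lemma~\ref{lem:flat}, their total measure is at most
$$
C\ell\sum_{i=0}^L\sum_{T\in\Tc_i}\sum_{\nu\in\Z}f_T(\nu)g_T(\nu).
$$
For fixed $i$, the inner double sum is the measure of a subset of $P\times\Lambda$ on which $|\alpha_T-\beta_T|<\delta$. By \eqref{linear}, this subset is contained in $\Nc_{m+1}$. The pairs of the first kind thus have measure at most $CLK\,|(P\times\Lambda)\cap\Nc_{m+1}|$.

\medskip
\noindent$\bullet$ For the other pairs, every $B_i$ is $P$-rough or $\Lambda$-rough. Let $i+1$ be the smallest index in $\{1,\dots,L\}$ for which $B_{i+1}$ is $P$-rough. It exists because $B_L$ is $P$-rough. Then $B_i$ is $\Lambda$-rough, either because $i=0$ or because it is not $P$-rough.

Say that $B=(T,w)$ and $B'=(T',w')$ are \emph{linked} if they are the boxes $B_i$ and $B_{i+1}$ of some pair. We claim that each box is linked to at most $C$ boxes. Indeed, we have $X'\subset X$ and $A\subset A'$, so each of the two tiles determines the other up to $2^m$ choices. Moreover, for $x\in X'$,
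$$
|\alpha_{T'}(p)-\alpha_T(p)-\langle a_T-a_{T'},x_{T'}\rangle|=|\langle a_T-a_{T'},x-x_{T'}\rangle|\le m\delta .
$$
Since $\alpha_T(p)/(H\delta)\in[w,w+2)$ and $\alpha_{T'}(p)/(H\delta)\in[w',w'+2)$, the difference $w'-w$ lies within distance $3$ of a number that depends only on $T$ and $T'$. This proves the claim.

A pair of the second kind with index $i$ belongs to $P_{B'}\times\Lambda_B$, where $B$ is $\Lambda$-rough of level $i$, $B'$ is $P$-rough of level $i+1$, and the two boxes are linked. By the claim, the Cauchy--Schwarz inequality and \eqref{rough}, these pairs have measure at most
$$
CK^{2m+2}\delta\,2^{-(i+1)m/2}\,2^{(i-L)m/2}(|P||\Lambda|)^{1/2}\le CK^{2m+2}\delta^{1+m/2}(|P||\Lambda|)^{1/2}.
$$
Summing over the $L$ values of $i$ completes the proof. \qed

\section{Proofs of Section~\ref{sec:covering}}

\subsection{Planar rectangles}

Both covering estimates are obtained by reduction to dimension two. We say that a measurable rectangle $P'\times\Lambda'\subset P\times\Lambda$ is \emph{planar} if there exist a number $\gamma$ and measurable maps $u':P'\to\R^2$ and $v':\Lambda'\to\R^2$ such that
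$$
|\gamma|\le2k\tau,\quad |u'|\le2U,\quad |v'|\le2kV,\quad |M-\gamma-\langle u',v'\rangle|\le\tau/8\ \text{ on }P'\times\Lambda' .
$$

\begin{lemma}\label{lem:planar}
If $P'\times\Lambda'$ is planar, then $E\cap(P'\times\Lambda')$ is covered by finitely many disjoint rectangles $P_i\times\Lambda_i\subset E^*\cap(P'\times\Lambda')$ such that
$$
\sum_i(|P_i||\Lambda_i|)^{1/2}\le C\log^2(2+\rho)\,(|P'||\Lambda'|)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\eta=1/(4(6k+17))$. It suffices to find rectangles, each containing a pair $(p_0,q_0)\in E$, on which $\langle u',v'\rangle$ differs from its value at $(p_0,q_0)$ by at most $\tau/4$. On such a rectangle $|M-M(p_0,q_0)|\le\tau/2$, so that the rectangle is contained in $E^*$.

We split $P'$ into the class where $|u'|\le\eta\tau/(2kV)$ and, for the remaining points, dyadic classes $s\le|u'|<2s$. We split $\Lambda'$ into the class where $|v'|\le\eta\tau/(2U)$ and dyadic classes $s'\le|v'|<2s'$. There are at most $C\log(2+\rho)$ classes on each side. It is therefore enough to prove the bound, without the logarithm, for the product of two classes.

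If one of the two classes is not dyadic, then $|\langle u',v'\rangle|\le\eta\tau$ on their product. We keep this product as a single rectangle if it meets $E$.

Otherwise, let $h=\min\{1,\tau/(ss')\}$. We cut each of the two classes into cells according to the polar coordinates of $u'$ or $v'$. The modulus is cut into at most $C$ intervals on which it varies by a factor at most $1+\eta$. The argument is cut into arcs of length between $\eta h/2$ and $\eta h$. We keep the products of cells that meet $E$.

At a pair of $E$, we have $|\langle u',v'\rangle|\le(2k+3)\tau$. The angle $\varphi$ between $u'$ and $v'$ then satisfies $|\cos\varphi|\le(2k+3)h$, which confines it to two arcs of length at most $Ch$. Each cell is thus paired with at most $C$ cells, and the required bound follows from the Cauchy--Schwarz inequality. Finally, on a product that we keep, $\varphi$ differs from its value at $(p_0,q_0)$ by at most $2\eta h$, and $|u'||v'|$ differs from its value there by a relative amount at most $3\eta$. Hence $\langle u',v'\rangle$ differs from its value at $(p_0,q_0)$ by at most
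\[
4ss'\cdot2\eta h+3\eta(2k+3)\tau\le(6k+17)\eta\tau=\tau/4 . \qedhere
\]
\end{proof}

We use the lemma in the following form. Suppose that we are given at most $R$ disjoint subsets $P'$ of $P$ and, for each of them, at most $C$ disjoint subsets $\Lambda'$ of $\Lambda$ such that $P'\times\Lambda'$ is planar. Since $\sum_{P'}|P'|^{1/2}\le(R|P|)^{1/2}$, the part of $E$ contained in these rectangles is covered by an admissible family of cost at most
\begin{equation}\label{cost}
C\log^2(2+\rho)\,R^{1/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:net}}\label{app:net}

Points with $u(p)=0$ play no role. We split the others into $k$ sets according to the index of a coordinate of $u(p)$ of largest modulus. Consider one of these sets, and permute the coordinates so that this index is $k$. We cut the set according to the position of $(u_i/u_k)_{i\le k-2}\in[-1,1]^{k-2}$ in a grid of mesh at most $1/(32k\rho)$. Since $\rho\ge1/4$, this produces at most $C\rho^{k-2}$ parts.

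For a part $P'$, let $z$ be a point of the corresponding cube of the grid, and let
$$
u'=(u_{k-1},u_k),\qquad v'=\Big(v_{k-1},\ v_k+\sum_{i\le k-2}z_iv_i\Big).
$$
Then $|u'|\le2U$, $|v'|\le2kV$ and
$$
|M-\langle u',v'\rangle|\le\frac{2U\cdot k\cdot2V}{32k\rho}=\frac\tau8\qquad\text{on }P'\times\Lambda .
$$
So $P'\times\Lambda$ is planar with $\gamma=0$, and we conclude with \eqref{cost}. \qed

\subsection{Proof of Proposition~\ref{prop:sampling}}\label{app:sampling}

Let $d=k-2$, and let $\bar v(q)\in\R^d$ be the vector of the first $d$ coordinates of $v(q)$. For a tuple $\mathbf q=(q_1,\dots,q_d)\in\Lambda^d$, we define
$$
\Lambda(\mathbf q)=\Big\{q\in\Lambda:\bar v(q)=\sum_{i=1}^dc_i\bar v(q_i)\text{ for some }(c_i)\in[-1,1]^d\Big\}.
$$
Any $d+1$ vectors of $\R^d$ satisfy a nontrivial linear relation. The vector whose coefficient has the largest modulus is a combination of the others with coefficients in $[-1,1]$. By symmetry, if $q_1,\dots,q_d,q$ are independent and identically distributed in $\Lambda$, then
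\begin{equation}\label{exchange}
\mathbb P\big(q\in\Lambda(\mathbf q)\big)\ge\frac1{d+1}.
\end{equation}

We draw $R=\lceil\theta^{-d}\rceil$ independent tuples $\mathbf q^1,\dots,\mathbf q^R$ uniformly from $\Lambda^d$. A point $p\in P$ is assigned to the first tuple that belongs to $(E_p)^d$, if there is one. Let $P^l$ be the set of points assigned to $\mathbf q^l$. These sets are disjoint.

If $E_p$ is nonempty, then $p$ is assigned with probability at least $1-(1-\theta^d)^R\ge1-1/e$. Conditionally on $p\in P^l$, the tuple $\mathbf q^l$ is uniform in $(E_p)^d$. We apply \eqref{exchange} to the uniform distribution on $E_p$ and integrate in $p$. This gives
$$
\mathbb E\,\Big|E\cap\bigcup_{l=1}^R\big(P^l\times\Lambda(\mathbf q^l)\big)\Big|\ge\frac{1-1/e}{d+1}\,|E|\ge\frac{|E|}{2k}.
$$
We fix tuples for which the measure is at least $|E|/(2k)$.

It remains to cut each rectangle $P^l\times\Lambda(\mathbf q^l)$ into planar rectangles. Write $\mathbf q^l=(q_1,\dots,q_d)$. For $q\in\Lambda(\mathbf q^l)$, we choose coefficients $c_i(q)\in[-1,1]$ as in the definition, depending only on $v(q)$. They are measurable because $v$ takes finitely many values. The first $d$ coordinates of $v(q)-\sum_ic_i(q)v(q_i)$ vanish. Let $v'(q)$ be its last two coordinates, and let $u'(p)$ be the last two coordinates of $u(p)$. Then $|u'|\le2U$, $|v'|\le2kV$ and
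$$
M(p,q)=\sum_{i=1}^dc_i(q)M(p,q_i)+\langle u'(p),v'(q)\rangle .
$$
For $p\in P^l$, we have $(p,q_i)\in E$, and therefore $|M(p,q_i)|<2\tau$. We can thus split $P^l$ into at most $C$ parts $P'$ on which each $M(\cdot,q_i)$ varies by at most $\tau/(16d)$. For each part, we fix $p_0\in P'$. The function $q\mapsto\sum_ic_i(q)M(p_0,q_i)$ takes its values in $[-2d\tau,2d\tau]$. We split $\Lambda(\mathbf q^l)$ into at most $C$ parts $\Lambda'$ on which it varies by at most $\tau/16$. Each $P'\times\Lambda'$ is then planar, with $\gamma$ equal to a value of this function on $\Lambda'$. There are at most $CR\le C\theta^{-(k-2)}$ parts $P'$ in total, and \eqref{cost} gives the result. \qed

\section{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

We may assume that $\sigma>0$.

\medskip
\noindent$\bullet$ We first normalize the factors. Let $Z$ be the span of the values of $u$. Replacing $v$ by its orthogonal projection on $Z$ does not change $M$. The matrix $\Gamma=\int uu^T$ is positive definite on $Z$, and we replace $u$ and $v$ by $\Gamma^{-1/2}u$ and $\Gamma^{1/2}v$. After these changes,
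\begin{equation}\label{normal}
\int_{\Omega_1}|u|^2\le k,\qquad \int_{\Omega_2}|v|^2=\sigma^2 .
\end{equation}
Since $u$ and $v$ are constant on cubes of measure $\delta^{n-1}$, it follows that
$$
|u|\le\sqrt k\,\delta^{-(n-1)/2},\qquad |v|\le\sigma\delta^{-(n-1)/2}.
$$

\medskip
\noindent$\bullet$ We next split $\Nc_K$ into level sets. By \eqref{fubini}, the pairs with $|M|<\delta\sigma$ contribute at most $2K\delta^3\sigma^2$ to the integral. At the other pairs, the three quantities $|u|$, $|v|/\sigma$ and $|M|/\sigma$ lie between $c\delta^{n}$ and $C\delta^{-n}$. These pairs are therefore partitioned into at most $CL^3$ nonempty sets
$$
E=\{(p,q)\in(P\times\Lambda)\cap\Nc_K:\ \tau\le|M|<2\tau,\ |M|\ge\delta\sigma\},
$$
where $U,V,\tau$ are powers of two, $P=\{U\le|u|<2U\}$ and $\Lambda=\{V\le|v|<2V\}$. For each of them, $\rho=UV/\tau\le C\delta^{-n}$, so that $\log^2(2+\rho)\le CL^2$. The assumption $M^2\le C_0(t^2+\delta^2)$ and \eqref{normal} give
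\begin{equation}\label{levels}
\tau\le CK\delta,\qquad \tau^2(|P||\Lambda|)^{1/2}\le\frac{\sqrt k\,\sigma\tau^2}{UV}=\frac{\sqrt k\,\sigma\tau}{\rho}.
\end{equation}

\medskip
\noindent$\bullet$ We claim that, for each such $E$, there is an admissible family of rectangles $P_i\times\Lambda_i$ such that
\begin{align}
\tau^2|E|&\le k\delta^3\sigma^2+2k\,\tau^2\sum_i|(P_i\times\Lambda_i)\cap\Nc_K|,\label{claim1}\\
\tau^2\sum_i(|P_i||\Lambda_i|)^{1/2}&\le CL^2\sigma\tau\,\delta^{-(k-4)/2}.\label{claim2}
\end{align}

If $\rho\le1/\delta$, we take the family of Proposition~\ref{prop:net}. It covers $E$, so that \eqref{claim1} holds. By \eqref{levels}, the left-hand side of \eqref{claim2} is at most $CL^2\sigma\tau\rho^{(k-4)/2}$. Since $k\ge4$, this gives \eqref{claim2}.

If $\rho>1/\delta$, we remove from $E$ the pairs $(p,q)$ for which $|E_p|<\delta|\Lambda|$. By \eqref{normal}, their contribution to $\tau^2|E|$ is at most
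$$
\tau^2\delta|P||\Lambda|\le k\sigma^2\delta\rho^{-2}\le k\delta^3\sigma^2 .
$$
If nothing remains, we take the empty family. Otherwise, we apply Proposition~\ref{prop:sampling} to the remaining set with $\theta=\delta$, which gives \eqref{claim1}. By \eqref{levels}, the left-hand side of \eqref{claim2} is at most $CL^2\sigma\tau\rho^{-1}\delta^{-(k-2)/2}$. Since $\rho^{-1}<\delta$, this gives \eqref{claim2} again.

\medskip
\noindent$\bullet$ We finally apply Proposition~\ref{prop:incidence} to each rectangle of the family. The rectangles are disjoint and contained in $E^*$, where $\tau^2\le4M^2$. Using \eqref{claim1}, \eqref{claim2} and $\tau\le CK\delta$, we obtain
$$
\int_EM^2\le4\tau^2|E|\le C\delta^3\sigma^2+CLK\int_{E^*\cap\Nc_{m+1}}M^2+CL^3K^{2m+3}\,\sigma\,\delta^{2+m/2-(k-4)/2}.
$$
The last exponent is equal to $3+(n-k)/2$, since $m=n-2$. A given pair $(p,q)$ belongs to $E^*$ for at most three triples $(U,V,\tau)$, because it determines $U$ and $V$ and forces $|M|/3\le\tau\le2|M|$. Summing over the triples, and adding the contribution of the pairs with $|M|<\delta\sigma$, we arrive at the stated inequality. \qed

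\end{document}
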